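\documentclass[prd,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Naked Singularity Explosion beyond the Cauchy Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth dust ball can collapse to a naked singularity, and its quantum luminosity has been reported to grow as $(u_0-u)^{-3/2}$ when the retarded time $u$ approaches the Cauchy horizon $u_0$. We show that a stronger explosion follows this horizon. We fix the quantum state by covering the singularity with a homogeneous core, which is then shrunk away. The averaged luminosity of every scalar and electromagnetic partial wave is then at least an explicit positive constant times $(u-u_0)^{-3}$. The geometrical optics approximation is not needed.
\end{abstract}

\maketitle

An inhomogeneous ball of dust can collapse to a shell-focusing singularity that is visible from infinity, even if its initial density is smooth~\cite{es,chr,jd}. A distant observer then sees regions of arbitrarily high curvature. One therefore expects particle creation like that of a black hole~\cite{hawking}, but with no bound on its intensity.

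Many authors have tested this expectation. Ford and Parker~\cite{fp} expressed the luminosity through the map between ingoing and outgoing light rays. In self-similar collapse it diverges at the Cauchy horizon $u=u_0$, generically as $(u_0-u)^{-2}$~\cite{hwe,bsvw,mh}. Harada, Iguchi and Nakao~\cite{hin} treated smooth dust numerically. They obtained $(u_0-u)^{-3/2}$ for a minimally coupled scalar field, $(u_0-u)^{-1}$ for a conformally coupled one, and a total energy that grows logarithmically as a cutoff is removed. Tanaka and Singh~\cite{ts} derived their ray map analytically. Miyamoto, Maeda and Harada~\cite{mmh} extended it to other density profiles and found a finite luminosity for very weak singularities. Harada \emph{et al.}~\cite{six} found that at most about one Planck energy escapes before the central curvature becomes Planckian.

These results have two limitations. They rest on geometrical optics, which has not been justified for rays that cross the strongly curved center~\cite{review}. They also stop at the Cauchy horizon. Where a spectrum was needed, the later emission was omitted or extrapolated by hand~\cite{hin2,six}, or the Cauchy horizon was made to coincide with the event horizon~\cite{hwe,ghoshal}.

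Here we study the emission just after the Cauchy horizon, using the exact wave equation. The mechanism is simple. A time $t$ after the singularity forms, the mass that has reached the center is proportional to $t^{3/2}$, which is much less than $t$. For escaping light, the naked singularity is thus a very small black hole that grows slowly on its own time scale. Its Hawking luminosity is proportional to $t^{-3}$.

Radiation from slowly evolving horizons is a familiar subject~\cite{blsv,kt,fe}, and light from the singularity is known to be infinitely redshifted~\cite{osz}. We follow Fredenhagen and Haag~\cite{fh} in deriving the radiation from the short-distance form of the state; see also~\cite{alves}. The new task is to control the limit in which the mass starts from zero at a naked singularity. Planck units are used throughout.

We take a massless scalar field with curvature coupling $\xi$, or the Maxwell field, in a spherical spacetime with areal radius $R$. Each real partial wave is a canonically normalized field $\psi$ on the time-radius plane, regular at the center, which obeys
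\begin{equation}
\Box_2\psi=V\psi,\qquad V=\frac{l(l+1)}{R^2}+\frac{\Box_2R}{R}+\xi\mathcal R .
\end{equation}
Here $\mathcal R$ is the Ricci scalar. For the Maxwell field $l\ge1$, and only the first term of $V$ is present. Let $\Psi(u)$ be the limit of $\psi$ on $\Im^+$. The luminosity is
\begin{equation}
L_{lm}(u)=\langle:\!(\partial_u\Psi)^2\!:\rangle .
\end{equation}
We assume that it exists, with a continuous subtracted two-point function. For photons and for $\xi=0$ it is the flux of the stress tensor. For $\xi\ne0$ that flux contains in addition a total $u$ derivative, which we leave out.

For a test function $g$ we write
\begin{equation}
J[g]=\int g\,\partial_u\Psi\,du,\qquad
\tilde g(\omega)=\int g\,e^{i\omega u}du,\qquad
\|g\|_+^2=\int_0^\infty\frac{\omega\,d\omega}{4\pi}|\tilde g(\omega)|^2 .
\end{equation}
The commutator $[J[g],J[g]^\dagger]$ is the number $\|g^*\|_+^2-\|g\|_+^2$. In the out-vacuum, $\langle J[g]^\dagger J[g]\rangle=\|g\|_+^2$. Since the subtracted two-point function is symmetric, any real $\theta\in C_0^\infty$ satisfies
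\begin{equation}
\int\theta^2L_{lm}\,du=\frac1\pi\int_0^\infty d\Omega\,
\bigl\langle J[\theta e^{i\Omega u}]^\dagger J[\theta e^{i\Omega u}]\bigr\rangle
-\frac1{8\pi}\int\theta'^2du .
\label{qei}
\end{equation}
The last term is the vacuum subtraction. This identity underlies the energy inequalities of Fewster and Eveson~\cite{fev}.

As in~\cite{hin}, the background is the marginally bound Lema\^{\i}tre-Tolman-Bondi (LTB) solution. We write it as
\begin{equation}
ds^2=-dt^2+(dR+w\,dt)^2+R^2d\Omega^2,\qquad w=\frac1y=\sqrt{\frac FR},\qquad
t=t_s(F)-\frac23Fy^3 .
\label{ltb}
\end{equation}
The function $F(t,R)$ is twice the enclosed mass and labels the dust shells. Shell $F$ becomes singular at the time $t_s(F)$, a smooth increasing function for $F>0$. Outside the cloud $F=2M$. We assume
\begin{equation}
t_s(F)=bF^\nu[1+o(1)]\quad(F\to0),\qquad b>0,\quad 0<\nu<1,
\label{ts}
\end{equation}
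and that this relation may be differentiated repeatedly. The initial density then falls off from its central value as $R^{3\nu}$. The smooth model of~\cite{hin}, $F=F_3r^3+F_5r^5+\cdots$ with $F_5<0$, has $\nu=2/3$ and
\begin{equation}
F^2\simeq\frac{128}{81}\,\omega_s t_s^3,\qquad \omega_s=\Bigl(\frac32\Bigr)^7F_3^{13/2}(-F_5)^{-3}.
\label{smooth}
\end{equation}

Put $D=Ft_s'+Fy^3/3$. Differentiating Eq.~(\ref{ltb}), we find inside the cloud
\begin{equation}
0\le R\,\partial_RF\le3F,\qquad
|\partial_Rw|\le\frac wR=\frac{2}{3(t_s-t)},\qquad
0\le\partial_tw=\frac w{2D}\le\frac{3F}{2R^2}.
\label{bounds}
\end{equation}
The scalar potential is $V=l(l+1)/R^2+F/R^3+(\xi-\frac12)\partial_RF/R^2$. Hence $|V|\le C/R^2$ wherever $w\le1$. Equation~(\ref{ltb}) also shows that either $t_s\le2t$ or $t_s\sqrt F\le\frac43R^{3/2}$. Near the origin we therefore have
\begin{equation}
F\le C\bigl(|t|^{1/\nu}+R^p\bigr),\qquad 1<p=\frac3{1+2\nu}<\frac1\nu .
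\label{Fbound}
\end{equation}

Outgoing rays obey $dt/dR=(1-w)^{-1}$. In the wedge $|t|\le2R$ we have $w\to0$ and $\partial_tw\le CR^{p-2}$, which is integrable. Exactly one outgoing ray therefore leaves the origin in this wedge. It has $t\simeq R$ and is the Cauchy horizon~\cite{chr,mmh}. We suppose that the singularity is globally naked, so that this ray reaches $\Im^+$ at $u=u_0$. Along it we define the finite redshift factor $B\ge1$ by
\begin{equation}
\ln B=\int_0^\infty\frac{\partial_tw}{(1-w)^2}\,dR .
\label{B}
\end{equation}

The initial data do not determine the field for $u>u_0$, so a prescription is needed. We make the innermost shells homogeneous, which covers the singularity. Precisely, we keep $t_s$ for $F\ge2\epsilon$ and multiply $t_s'$ by a fixed smooth step function of $F/\epsilon$, which is $0$ for $F\le\epsilon$ and $1$ for $F\ge2\epsilon$. The core $F\le\epsilon$ is then a Friedmann region with a spacelike singularity at a time $t_c>0$. Outside the shell $F=2\epsilon$ nothing changes.

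To use one initial state for all $\epsilon$, we fix a time $t_i<0$. We choose it close enough to zero that the rays traced back from the core stay inside the cloud for $t\ge t_i$. During $t_i<t<t_i/2$ we switch $w$ from its original to its modified form, by a convex combination with a fixed smooth weight. From $t_i/2$ on, the metric is an exact dust solution.

We assume two properties of the state at $t=t_i$. Let $n=\partial_t-w\partial_R$, and for a solution $f$ define
\begin{equation}
\psi[f]=\int(f\,n\psi-\psi\,nf)\,dR,\qquad
\mathcal E[f]=\int\Bigl[|nf|^2+|\partial_Rf|^2+\Bigl(\frac{l(l+1)}{R^2}+\frac1{(t_c-t)^2}\Bigr)|f|^2\Bigr]dR .
\end{equation}
The operator $\psi[f]$ is conserved, and $[\psi[f],\psi]=-if$.
\begin{itemize}
\item[(i)] For data supported in a fixed bounded range of $R$, $\langle\psi[f]^\dagger\psi[f]\rangle\le C\mathcal E[f]$.
\item[(ii)] For a thin ingoing shell, $f=h((R-R_*)/d)$ and $nf=\partial_Rf$, we have $\langle\psi[f]^\dagger\psi[f]\rangle\to4\|h\|_+^2$ as $d\to0$. The limit is locally uniform in $R_*>0$, and uniform for $h$ bounded in $C^1$ with fixed support.
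\end{itemize}
These say that the state is the vacuum at short distances. They hold for a Hadamard state, whose Cauchy data have locally a pseudodifferential covariance with the principal symbol of the Minkowski vacuum~\cite{gw}.

We can now state the result. For $u>u_0$ define $a(u)$ and $\kappa(u)$ by
\begin{equation}
t_s\bigl(a(u)\bigr)=\frac{u-u_0}B,\qquad \kappa(u)=\frac1{2Ba(u)}\ \propto\ (u-u_0)^{-1/\nu},
\end{equation}
where the proportionality holds as $u\to u_0$. Let $\Gamma_l(\omega)$ be the transmission probability of $V$ for a Schwarzschild black hole of unit radius, and put
\begin{equation}
P_l=\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\Gamma_l(\omega)}{e^{4\pi\omega}-1}>0 .
\end{equation}
Take any nonzero real $\chi\in C_0^\infty(0,\infty)$ and let $\chi_\Delta(u)=\chi((u-u_0)/\Delta)$. We shall prove that
\begin{equation}
\liminf_{\Delta\to0}\ \frac{\int\chi_\Delta^2\,L_{lm}\,du}{\int\chi_\Delta^2\,4\kappa^2\,du}\ \ge\ P_l .
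\label{main}
\end{equation}
The core may depend on $\Delta$ in any way, provided that $4\epsilon\le a(u)$ on the support of $\chi_\Delta$. In particular, we may let $\epsilon\to0$ first.

The proof has six steps. In the first five, a mass parameter $a$ tends to zero with $\epsilon\le a/3$. A large number $K$ is sent to infinity afterwards. The positive constants $C$ and $c$ do not depend on $a$, $\epsilon$ or $K$.

The first step is to follow light rays outward from the central mass. Put $t=t_s(a)+a\tau$ and $R=a\varrho$. Equation~(\ref{ltb}) becomes
\begin{equation}
\frac{t_s(F)-t_s(a)}a=\tau+\frac23\varrho^{3/2}(F/a)^{-1/2}.
\end{equation}
Since $t_s'(a)\to\infty$, we have $F/a\to1$ with all derivatives on compact subsets of $\varrho>0$. The rescaled metric and the potential $a^2V$ thus tend to those of the Schwarzschild black hole of unit radius.

Consider the outgoing rays that cross $\varrho=2$ at bounded $\tau$. The logarithm of the time separation of neighboring rays changes by the integral of $\partial_tw/(1-w)^2$ over $R$. Outside the cloud, this separation equals the separation in $u$. On $2a\le R\le Ka$ the integral tends to zero, because the limiting metric is stationary.

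Next take $Ka\le R\le R_1$, with $R_1$ small. As long as $t\le2t_s(a)+2R$, Eq.~(\ref{Fbound}) gives $F\le C(a+R^p)$. Then $w\le1/2$ and $dt/dR\le2$, so the condition on $t$ persists. By Eq.~(\ref{bounds}), the integral over this range is at most $C(K^{-1}+R_1^{p-1})$.

In the unmodified spacetime the same bound holds for all rays between ours and the Cauchy horizon. At $R=Ka$ our rays lag behind that horizon by $t_s(a)+O(Ka)\simeq t_s(a)$. They therefore tend to it in the regular region $R\ge R_1$, and they escape. Letting $a\to0$ and then $K\to\infty$, $R_1\to0$, we obtain
\begin{equation}
u_1-u_0\simeq Bt_s(a),\qquad \frac{\partial u}{\partial\tau}\simeq Ba,
\label{out}
\end{equation}
where $u_1$ belongs to the ray with $\tau=0$. By continuity, every $u_1$ just above $u_0$ arises in this way, with $a\simeq a(u_1)$. We now label the rays by $s=(u-u_1)/(Ba)$, which tends to their crossing time $\tau$. We call the set of rays with $|s|\le N$ the strip, where $N$ is fixed.

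The second step is to follow the strip back to the core. Let $F_K$ be the shell with $t_s(F_K)=t_s(a)-Ka$, so that $F_K/a\to1$. In the Schwarzschild limit this shell is $\tau+\frac23y^3=-K$, and the rays are $\tau=s+y^2+2y+2\ln(y-1)+\mathrm{const}$. They meet at
\begin{equation}
y-1=\beta_K\,e^{-s/2}\,[1+O(\beta_K)],\qquad \beta_K\propto e^{-K/2}.
\label{cross}
\end{equation}
For $F\le F_K$ we use the exact ray equation, which follows from Eq.~(\ref{ltb}):
\begin{equation}
\frac{dy}{d\ln F}=X\equiv\frac{(y-1)\,t_s'}{2y^3}-\frac{2y+1}6,\qquad
\partial_yX=\frac{(3-2y)\,t_s'}{2y^4}-\frac13 .
\label{ray}
\end{equation}
We have $X<0$ at $y=1$. For $2\epsilon\le F\le F_K$, where $t_s'$ is large, we have $X>0$ at $y=1.05$. Traced backward, the rays therefore stay in $1\le y\le1.05$. Between $F=2\epsilon$ and $F=\epsilon$, the quantity $2y+1$ grows by at most $2^{1/3}$, so there $1\le y\le1.46$.

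In this range the separation $z>0$ of two rays obeys $dz/d\ln F\ge(c\,t_s'-\frac13)z$. For $F\ge2\epsilon$ the first term dominates. For $\epsilon\le F\le2\epsilon$ the second term costs only a factor $2^{1/3}$. Since $F_K\ge5\epsilon/2$, integration gives
\begin{equation}
\int_\epsilon^{F_K}(1+t_s')\,z\,\frac{dF}F\le Cz(F_K),\qquad z(\epsilon)\le C\exp(-c\,\epsilon^{\nu-1}).
\label{contract}
\end{equation}
Because $|\partial_y^2X|\le Ct_s'$, the first inequality shows that $\ln[\partial y(\epsilon)/\partial y(F_K)]$ varies across the strip by only $O(\beta_K)$. Thus $y(\epsilon)$ is an affine function of $y(F_K)$, up to this relative error.

In the core, put $x=F^{1/3}$, $\eta=-2xy$ and $x_\epsilon=\epsilon^{1/3}$. The two-dimensional metric is $(\eta^2/4)^2(-d\eta^2+dx^2)$, with $R=x\eta^2/4$ and $t_c-t=|\eta|^3/12$. Define null coordinates
\begin{equation}
U=\frac{\eta-x-\eta_0}\delta,\qquad W=\frac{\eta+x-\eta_0}\delta,
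\end{equation}
and continue them out of the core along the rays. We choose $\eta_0$ and $\delta$ so that $U=-e^{-s/2}$ at $s=0$ and $s=1$. On the boundary of the core, $\eta-x=-x_\epsilon(2y+1)$. Equations~(\ref{cross}) and (\ref{contract}), with $K$ arbitrarily large, now give
\begin{equation}
U\to-e^{-s/2}\ \text{ uniformly on the strip},\qquad
\delta\le Ce^{-c\epsilon^{\nu-1}},\qquad
2.9\le-\eta_0/x_\epsilon\le4 .
\label{peel}
\end{equation}
So $\delta$ is smaller than every power of $\epsilon$. This is why the details of the core drop out.

The third step is to show that waves of this width leave the core in their vacuum. Take a complex function $H\in C_0^\infty(\mathbb R)$ and put $h=H^{(l)}$. Let $t=t_*$ be the slice on which $\eta=\eta_0+x_\epsilon/2$ in the core. Let $f$ be the exact solution that has the Cauchy data of $h(U)$ on this slice. We claim that
\begin{equation}
\langle\psi[f]^\dagger\psi[f]\rangle\to4\|h\|_+^2,\qquad
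\langle\psi[f]\psi[f]^\dagger\rangle\to4\|h^*\|_+^2 .
\label{var}
\end{equation}

In the core, the equation with $V$ replaced by $l(l+1)/R^2$ has the regular solution
\begin{equation}
f_1=(-\delta)^lx^{l+1}\Bigl(\frac1x\partial_x\Bigr)^l\frac{H(U)-H(W)}x=h(U)-(-1)^lh(W)+r .
\end{equation}
It is uniformly bounded. For $x\ge\delta$, the remainder $r$ is $O(\delta/x)$ and its first derivatives are $O(1/x)$. Let $\zeta(x/x_\epsilon)$ be a smooth cutoff, equal to $1$ for $x\le x_\epsilon/8$ and to $0$ for $x\ge x_\epsilon/4$. For $t_i\le t\le t_*$ define
\begin{equation}
f_0=h(U)-(-1)^lh(W)+\zeta r .
\end{equation}
At $t_*$ it has the same data as $f$.

In this time interval $t_c-t\ge\epsilon$, and Eq.~(\ref{bounds}) gives
\begin{equation}
\frac wR,\ |\partial_Rw|\le\frac C{t_c-t},\qquad
\Bigl|V-\frac{l(l+1)}{R^2}\Bigr|\le\frac C{(t_c-t)^2}.
\label{crude}
\end{equation}
These bounds also hold during the switching, when $w/R$ and its derivatives in $t$ and $\ln R$ are bounded near the center, uniformly in $\epsilon$.

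The width of a bundle of ingoing rays changes at the relative rate $-\partial_Rw$, and hence by at most a factor $\epsilon^{-C}$. Along the bundle $|\partial_R^2w|\le\epsilon^{-C}$. So at $t_i$ the coordinate $W$ is affine in $R$ across the bundle, up to a relative $C^1$ error $\delta\epsilon^{-C}$. Thus $f_0$ is there a thin ingoing shell of the kind in (ii), at a radius bounded away from zero and infinity.

The operator $\Box_2$ annihilates $h(U)$ and $h(W)$. It follows that $(\Box_2-V)f_0$ is bounded by $\epsilon^{-C}$, and at each time it is supported on a set of $R$ of measure at most $\delta\epsilon^{-C}$. From $\Box_2=-n^2+(\partial_Rw)n+\partial_R^2$ and Eq.~(\ref{crude}), integration by parts gives the energy inequality for the difference $f-f_0$:
\begin{equation}
\Bigl|\frac{d\mathcal E^{1/2}}{dt}\Bigr|\le\frac{C\mathcal E^{1/2}}{t_c-t}+C\|(\Box_2-V)f_0\|_{L^2}.
\end{equation}
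Hence $\mathcal E[f-f_0]\le\delta\epsilon^{-C}\to0$ at $t_i$. Property (i) for $f-f_0$ and property (ii) for $f_0$ prove the first limit in Eq.~(\ref{var}). The second follows by replacing $h$ with $h^*$.

The fourth step is to carry $f$ forward to $\Im^+$. Choose $N$ so large that $h(U)$ vanishes for $s\le-N$. Then $f$ vanishes there for $t\ge t_*$, by causality. At a point $Q$ of the strip with $t\ge t_*$, d'Alembert's formula reads
\begin{equation}
f(Q)=h(U(Q))-\frac12\int Vf\,dt\,dR .
\label{volterra}
\end{equation}
The integral extends over the part of the strip with $t\ge t_*$ that lies in the past of $Q$. This region does not meet the center. Let $\|V\|_1$ be the integral of $|V|$ over the strip for $t\ge t_*$. The $j$th term of the iteration is an integral over causal chains, and is bounded by $\sup|h|\,(\|V\|_1/2)^j/j!$. Consequently $f$ is bounded and depends continuously on $V$ in this norm.

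We split the strip at the shell $F_K$ and at the radius $Ka$. The part inside the core contributes $O(\delta/x_\epsilon)$ to $\|V\|_1$. For $\epsilon\le F\le F_K$ we have $|V|\le C/F^2$ and $dt\,dR=2Fy(t_s'+y^3/3)\,dF\,dy$. By Eq.~(\ref{contract}), this part contributes $O(\beta_K)$. For $R\ge Ka$ the strip has a width $O(a)$ in $t$, so this part contributes $O(1/K)$.

The remaining part lies in a fixed compact set of the $(\tau,\varrho)$ plane. There the potential and the light cones tend to their Schwarzschild forms, and each term of the iteration converges. Letting $a\to0$ and then $K\to\infty$, we conclude that $f$ on $\Im^+$ converges boundedly to the solution of Eq.~(\ref{volterra}) on the Schwarzschild spacetime.

That solution is the wave that emerges from the past horizon with profile $h(-e^{-s/2})$, with nothing incident from $\Im^-$. On $\Im^+$ it is $\mathcal T[h(-e^{-s/2})]$. Here $\mathcal T$ is the causal convolution whose Fourier multiplier is the transmission amplitude, of squared modulus $\Gamma_l\le1$.

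Now let $g(s)$ be smooth and supported in $|s|<N$, and let $\mathcal T^{\rm t}$ be the transpose of $\mathcal T$. Define $q(U)=(\mathcal T^{\rm t}g)(s)$ for $U=-e^{-s/2}$, and $q=0$ for $U\ge0$. Integrating by parts, we obtain
\begin{equation}
[\psi[f],J[g]]=i\int g'(s)\,f|_{\Im^+}\,ds\ \to\ -i\int q(U)\,h'(U)\,dU .
\label{comm}
\end{equation}

The fifth step turns this commutator into a bound on the radiation. The idea is the one behind the minimum noise of a linear amplifier~\cite{caves}. With $A=\psi[f]$ and $J=J[g]$, the Cauchy-Schwarz inequality gives
\begin{equation}
|[A,J]|\le\langle AA^\dagger\rangle^{1/2}\langle J^\dagger J\rangle^{1/2}
+\langle A^\dagger A\rangle^{1/2}\langle JJ^\dagger\rangle^{1/2}.
\end{equation}
Let $\mathcal N=\liminf\langle J^\dagger J\rangle$, and suppose that it is finite. Equations~(\ref{var}) and (\ref{comm}) yield
\begin{equation}
\Bigl|\int\frac{d\omega}{2\pi}\,\omega\,\tilde h(\omega)\,\tilde q(-\omega)\Bigr|
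\le2\|h^*\|_+\,\mathcal N^{1/2}+2\|h\|_+\bigl(\mathcal N+[J,J^\dagger]\bigr)^{1/2}.
\label{cs}
\end{equation}
The Fourier transforms of $h$ and $q$ are taken in $U$. The thermal form of the vacuum under $U=-e^{-s/2}$~\cite{unruh} gives
\begin{equation}
\|q\|_+^2=\int_{-\infty}^\infty\frac{d\omega}{4\pi}\,\frac{\omega\,\Gamma_l(|\omega|)}{1-e^{-4\pi\omega}}\,|\tilde g(\omega)|^2<\infty,
\end{equation}
and similarly for $q^*$. Both sides of Eq.~(\ref{cs}) are therefore continuous in the norm $(\int|\omega||\tilde h|^2d\omega)^{1/2}$. The functions $H^{(l)}$ are dense in this norm. So we may take $\tilde h(\omega)=\tilde q(-\omega)^*$ for $\omega<0$ and $\tilde h=0$ for $\omega>0$.

For this choice $\|h\|_+=0$ and $\|h^*\|_+=\|q\|_+$, and the left side of Eq.~(\ref{cs}) is $2\|q\|_+^2$. Hence $\mathcal N\ge\|q\|_+^2$. Keeping only the negative frequencies, we have
\begin{equation}
\liminf_{a\to0}\,\langle J[g]^\dagger J[g]\rangle\ \ge\
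\int_0^\infty\frac{d\omega}{4\pi}\,\frac{\omega\,\Gamma_l(\omega)}{e^{4\pi\omega}-1}\,|\tilde g(-\omega)|^2 .
\label{spectrum}
\end{equation}
Thus the outgoing wave packets are at least as populated as in Hawking radiation of temperature $\kappa(u_1)/2\pi$. The argument is unchanged if $g$ depends on $a$ and converges in $C^1$ with fixed support.

The sixth step is to pass to the luminosity. Take a real $\theta\in C_0^\infty$ with $\int\theta^2ds=1$, and set
\begin{equation}
P_\theta=\frac1\pi\int_0^\infty d\Omega\int_0^\infty\frac{d\omega}{4\pi}\,
\frac{\omega\,\Gamma_l(\omega)}{e^{4\pi\omega}-1}\,|\tilde\theta(\Omega-\omega)|^2-\frac1{8\pi}\int\theta'^2ds .
\end{equation}
As $\theta$ is dilated to greater widths, $|\tilde\theta|^2$ concentrates at zero with total weight $2\pi$, and $P_\theta\to P_l$. Define $\sigma(u)$ by $d\sigma/du=2\kappa$, and put
\begin{equation}
I(u_1)=\frac1{2\kappa(u_1)}\int\chi_\Delta^2(u)\,\theta^2\bigl(\sigma(u)-\sigma(u_1)\bigr)L_{lm}\,du,
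\qquad\text{so that}\qquad
\int\chi_\Delta^2L_{lm}\,du=\int4\kappa^2I\,du_1 .
\end{equation}

Fix $\lambda=(u_1-u_0)/\Delta$. Since $a/\Delta\to0$, the window $\chi_\Delta\theta$ tends to $\chi(\lambda)\theta(s)$ in $C^1$ as a function of $s$. We write Eq.~(\ref{qei}) in the variable $s$, and apply Eq.~(\ref{spectrum}) and Fatou's lemma in $\Omega$. This gives $\liminf I\ge\chi(\lambda)^2P_\theta$. Equation~(\ref{qei}) also gives $I\ge-C$ uniformly.

Moreover, $I$ vanishes outside a compact range of $\lambda>0$, on which $\kappa(u_1)/\kappa(u_0+\Delta)\to\lambda^{-1/\nu}$ uniformly. Fatou's lemma in $\lambda$ now gives Eq.~(\ref{main}) with $P_\theta$ in place of $P_l$. Widening $\theta$ completes the proof.

For the smooth model, Eqs.~(\ref{smooth}) and (\ref{main}) show that the temperature, the averaged luminosity and the energy in the window are
\begin{equation}
\frac\kappa{2\pi}\simeq\frac{9}{32\pi}\sqrt{\frac{B}{2\omega_s}}\,(u-u_0)^{-3/2},\qquad
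L_{lm}\gtrsim\frac{81\,BP_l}{128\,\omega_s\,(u-u_0)^3},\qquad
\int\chi_\Delta^2L_{lm}\,du\gtrsim\frac{81\,BP_l}{128\,\omega_s\Delta^2}\int\frac{\chi^2}{\lambda^3}\,d\lambda .
\label{law}
\end{equation}
The energy is positive and grows as $\Delta^{-2}$, compared with the logarithm found before the Cauchy horizon in~\cite{hin}. For a general profile the exponent of the luminosity is $2/\nu$, which always exceeds the self-similar value $2$. It becomes larger as the singularity becomes weaker. The weak singularities that were found in~\cite{mmh} to be quiet before the Cauchy horizon have the steepest divergence after it.

For comparison with earlier work, we also evaluate the geometrical optics formulas. Let $v=G(u)$ be the advanced time on $\Im^-$ of the ray that arrives at $u$. The luminosities for minimal and conformal coupling are~\cite{fp}
\begin{equation}
L=-\frac1{24\pi}\,\mathsf S,\qquad \hat L=\frac1{48\pi}\,\mathsf N^2,\qquad
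\mathsf N=\frac{G''}{G'},\quad \mathsf S=\mathsf N'-\frac12\mathsf N^2 .
\end{equation}
For the flow of any scalar equation $z'=Y$, with Jacobian $j$, the corresponding quantities are $\mathsf N=\int j\,\partial_z^2Y$ and $\mathsf S=\int j^2\partial_z^3Y$. We apply this to the four parts of a ray.

On the way out from $\varrho=2$, we have $|\partial_t^kw|\le CD^{1-k}\partial_tw$ and $D\ge c\,t_s(a)$ for $R\le R_1$. In the variable $s$, this part contributes $O(a/t_s(a))\to0$ to $\mathsf N$ and $\mathsf S$. Between $\varrho=2$ and the shell $F_K$, the map tends in $C^3$ to Eq.~(\ref{cross}). Between $F_K$ and the core, $\mathsf N$ and $\mathsf S$ are bounded by Eq.~(\ref{contract}), so they contribute $O(\beta_K)$ after composition. The part from the core to $\Im^-$ contributes $O(\delta\epsilon^{-C})$.

The limits are therefore those of $e^{-s/2}$, namely $\mathsf N=-1/2$ and $\mathsf S=-1/8$. For $u\to u_0$ from above with $4\epsilon\le a(u)$, we obtain the pointwise equality
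\begin{equation}
L\simeq\hat L\simeq\frac{\kappa^2}{48\pi},\qquad\text{which for the smooth model is}\quad
\frac{27B}{8192\,\pi\,\omega_s\,(u-u_0)^3}.
\end{equation}
This is the bound (\ref{main}) with $\Gamma_l=1$. Within the approximation of~\cite{hin}, both our exponent and our constant are thus exact.

Some limits of the result should be stated. For the exact wave equation we have proved a lower bound, and not a matching upper bound. It applies to each partial wave and to any finite sum of them; we have not estimated the infinite sum. It concerns $u>u_0$, and does not test the formulas of~\cite{hin} for $u<u_0$. The state beyond the Cauchy horizon is selected by the core. That prescription enters the proof only through Eq.~(\ref{var}), which excludes quanta of exponentially short wavelength. A boundary condition that supplied such quanta could give a different answer.

The background has also been held fixed, and we can only estimate when this fails. For the smooth model, the emission rate $a^{-2}$ matches the accretion rate $a/t$ at $t\sim\omega_s^{-3/7}$, when $a\sim\omega_s^{-1/7}$. For a cloud with $\omega_s\ll1$, this radius is far above the Planck length. If Eq.~(\ref{law}) is used only after that time, the energy is of order $\omega_s^{-1/7}$ Planck units. This exceeds the Planck energy found before the Cauchy horizon in~\cite{six}, though it is far below the mass of a star. At earlier times the radiation would compete with the infall itself, a possibility raised by Iguchi and Harada~\cite{ih}. Deciding the outcome requires a calculation with back reaction.

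\begin{thebibliography}{99}
\bibitem{es} D.~M.~Eardley and L.~Smarr, Phys. Rev. D {\bf 19}, 2239 (1979).
\bibitem{chr} D.~Christodoulou, Commun. Math. Phys. {\bf 93}, 171 (1984).
\bibitem{jd} P.~S.~Joshi and I.~H.~Dwivedi, Phys. Rev. D {\bf 47}, 5357 (1993).
\bibitem{hawking} S.~W.~Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{fp} L.~H.~Ford and L.~Parker, Phys. Rev. D {\bf 17}, 1485 (1978).
\bibitem{hwe} W.~A.~Hiscock, L.~G.~Williams and D.~M.~Eardley, Phys. Rev. D {\bf 26}, 751 (1982).
\bibitem{bsvw} S.~Barve, T.~P.~Singh, C.~Vaz and L.~Witten, Nucl. Phys. {\bf B532}, 361 (1998).
\bibitem{mh} U.~Miyamoto and T.~Harada, Phys. Rev. D {\bf 69}, 104005 (2004).
\bibitem{hin} T.~Harada, H.~Iguchi and K.~Nakao, Phys. Rev. D {\bf 61}, 101502 (2000).
\bibitem{ts} T.~Tanaka and T.~P.~Singh, Phys. Rev. D {\bf 63}, 124021 (2001).
\bibitem{mmh} U.~Miyamoto, H.~Maeda and T.~Harada, Prog. Theor. Phys. {\bf 113}, 513 (2005).
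\bibitem{six} T.~Harada, H.~Iguchi, K.~Nakao, T.~P.~Singh, T.~Tanaka and C.~Vaz, Phys. Rev. D {\bf 64}, 041501 (2001).
\bibitem{review} T.~Harada, arXiv:gr-qc/0407109.
\bibitem{hin2} T.~Harada, H.~Iguchi and K.~Nakao, Phys. Rev. D {\bf 62}, 084037 (2000).
\bibitem{ghoshal} R.~Ghoshal, S.~Maulik, N.~Kundu and S.~Bhattacharjee, arXiv:2612.14637.
\bibitem{blsv} C.~Barcel\'o, S.~Liberati, S.~Sonego and M.~Visser, arXiv:1011.5593 and arXiv:1011.5911.
\bibitem{kt} S.~Kinoshita and N.~Tanahashi, arXiv:1111.2684.
\bibitem{fe} J.~T.~Firouzjaee and G.~F.~R.~Ellis, arXiv:1408.0778.
\bibitem{osz} N.~Ortiz, O.~Sarbach and T.~Zannias, arXiv:1505.07017.
\bibitem{fh} K.~Fredenhagen and R.~Haag, Commun. Math. Phys. {\bf 127}, 273 (1990).
\bibitem{alves} F.~D.~Alves, arXiv:2608.03066.
\bibitem{fev} C.~J.~Fewster and S.~P.~Eveson, Phys. Rev. D {\bf 58}, 084010 (1998); C.~J.~Fewster, Class. Quantum Grav. {\bf 17}, 1897 (2000).
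\bibitem{gw} C.~G\'erard and M.~Wrochna, Commun. Math. Phys. {\bf 325}, 713 (2014).
\bibitem{caves} C.~M.~Caves, Phys. Rev. D {\bf 26}, 1817 (1982).
\bibitem{unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{ih} H.~Iguchi and T.~Harada, arXiv:gr-qc/0107099.
\end{thebibliography}

\end{document}
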